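\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\KG}{\operatorname{KG}}

\title{Stable Kneser hypergraphs and closed walks of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meunier conjectured a formula for the chromatic number of the $r$-uniform Kneser hypergraph of $s$-stable $k$-subsets of an $n$-cycle. We prove it for all $n$, all $k$, and all $s<r$ whenever $r$ has at most one odd prime divisor. For odd prime powers $r$ and $s\ge4$, it was known when $r>6s-6$. For arbitrary $r$, we prove it for $s\le r-O(r/\log r)$.

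If $s\ge r$ and some prime power lies in $[r,s]$, we prove the formula for all $n$ outside one residue class modulo $r-1$. This applies to the case $s=r$, conjectured by Ziegler. The proofs use a non-matroidal complex whose facets are closed walks of permutations.
\end{abstract}

\maketitle

\section{Introduction}

Many topological bounds in combinatorics survive when most of the objects involved are thrown away. The standard example is Kneser's problem. Lov\'asz \cite{Lov78} found the chromatic number of the disjointness graph of the $k$-subsets of $[n]=\{1,\dots,n\}$. Schrijver \cite{Sch78} then showed that the sets without two cyclically consecutive elements already need the same number of colors.

The corresponding question for hypergraphs has been much harder. The Kneser hypergraph $\KG^r(n,k)$ has the $k$-subsets of $[n]$ as vertices, and the families of $r$ pairwise disjoint sets as edges. A coloring of its vertices is proper if no edge is monochromatic.

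\begin{theorem}[Alon, Frankl, Lov\'asz 1986 \cite{AFL86}]
If $r\ge2$ and $n\ge rk$, then
\[
\chi\bigl(\KG^r(n,k)\bigr)=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .
\]
\end{theorem}

A set $A\subseteq[n]$ is \emph{$s$-stable} if $s\le|x-y|\le n-s$ for all distinct $x,y\in A$. Let $\KG^r_s(n,k)$ be the subhypergraph induced by the $s$-stable sets.

\begin{conjecture}[Meunier 2011 \cite{Meu11}]\label{conj}
If $r,s\ge2$ and $n\ge\max\{r,s\}\,k$, then
\begin{equation}\label{eq:formula}
\chi\bigl(\KG^r_s(n,k)\bigr)=\left\lceil\frac{n-\max\{r,s\}(k-1)}{r-1}\right\rceil .
\end{equation}
\end{conjecture}

The case $s=r$ was conjectured earlier by Ziegler \cite{Zie02} and by Alon, Drewnowski, and \L uczak \cite{ADL09}. A greedy coloring attains the right side of \eqref{eq:formula}, so the content of the conjecture is the lower bound.

Our approach is in the spirit of Sober\'on's work on selection structures \cite{Sob26}. He observed that in many colorful and matroidal theorems the exchange axiom is irrelevant. Any complex will do if it is connected enough to receive a map built one skeleton at a time, which is then composed with a test map. The usual configuration space for Kneser's problem is the independence complex of a partition matroid, and it carries no information about stability. We replace it by a non-matroidal complex in which stability on the cycle is automatic, and we show that the map can still be built.

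\subsection{Stability smaller than the uniformity}

Alon, Drewnowski, and \L uczak \cite{ADL09} proved \eqref{eq:formula} for $s\le r$ when $r$ is a power of two. Alishahi and Hajiabolhassan \cite{AH15} proved it for $s=2$, unless $r$ is odd and $n\equiv k \pmod{r-1}$. Frick \cite{Fri20} completed the case $s=2$, treated $s=3$ for $r\ge5$ other than $6$ and $12$, and proved the following.

\begin{theorem}[Frick 2020 \cite{Fri20}]
Formula \eqref{eq:formula} holds if $r$ is a prime power and $r>6s-6$.
\end{theorem}

Our main result replaces the condition $r>6s-6$ by $r>s$.

\begin{theorem}\label{thm:main}
Let $r>s\ge2$, and suppose that $r$ has at most one odd prime divisor. Then, for all $k\ge1$ and $n\ge rk$,
\[
\chi\bigl(\KG^r_s(n,k)\bigr)=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .
\]
\end{theorem}

This settles the whole range $s<r$ of Conjecture~\ref{conj} for all prime powers $r$ and for all $r\le14$. For other values of $r$ we miss a short interval of values of $s$. Write $r=2^eq_1\cdots q_j$, where $q_1<\dots<q_j$ are powers of distinct odd primes, and put
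\[
\delta(r)=1+q_1+q_1q_2+\dots+q_1\cdots q_{j-1}.
\]
Here $\delta(r)=0$ if $j=0$, and $\delta(r)=1$ if $j=1$. We will see that $\delta(r)\le r/3$ and $\delta(r)=O(r/\log r)$.

\begin{theorem}\label{thm:all-r}
For every $r\ge2$, formula \eqref{eq:formula} holds whenever $2\le s\le r-\delta(r)$ and $n\ge rk$.
\end{theorem}

\subsection{Stability at least the uniformity}

For graphs, \eqref{eq:formula} was proved by Chen \cite{Che15} for even $s$. For large $n$, it was proved by Jonsson \cite{Jon12} when $s\ge4$, and by Chen, Parker, and Zerbib \cite{CPZ26} when $s=3$. For $s>r\ge3$, Daneshpajouh \cite{Dan25} proved it when $r=2^{m+1}$ and $s=3\cdot2^m$, for about half of the residues of $n$ modulo $r-1$, along with some cases with $k=2$. We obtain all residues but one, for almost all pairs $r\le s$.

\begin{theorem}\label{thm:large-s}
Let $2\le r\le s$ and $n\ge sk$. If $r\le q\le s$ for some prime power $q$, then
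\[
\chi\bigl(\KG^r_s(n,k)\bigr)\ge\left\lceil\frac{n-s(k-1)-1}{r-1}\right\rceil .
\]
In particular, \eqref{eq:formula} holds unless $r-1$ divides $n-s(k-1)-1$.
\end{theorem}

The prime power exists, for instance, if $r$ or $s$ is a prime power, or if $s\ge2r-1$. On the diagonal we get a statement for every $r$.

\begin{theorem}\label{thm:ziegler}
Let $r\ge2$ and $n\ge rk$. Ziegler's formula, that is, \eqref{eq:formula} with $s=r$, holds whenever the remainder of $n-k$ modulo $r-1$ is at least $\delta(r)$. In particular, if $r$ has at most one odd prime divisor, it holds whenever $n\not\equiv k\pmod{r-1}$.
\end{theorem}

\subsection{A covering theorem}

All these results come from one statement. Call $A\subseteq[n]$ \emph{$(s,t)$-stable} if
\[
s\le|x-y|\le n-t\qquad\text{for all distinct }x,y\in A.
\]
Thus an $(s,s-1)$-stable set has all its cyclic gaps at least $s$, except that the gap passing from $n$ to $1$ may be $s-1$. Let $\nu(\ff)$ be the largest number of pairwise disjoint members of a family $\ff$.

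\begin{theorem}\label{thm:cover}
Let $q\le s$ be a prime power, and let $k\ge1$ and $n\ge sk$. Let $\ff_1,\dots,\ff_C$ be families of $k$-subsets of $[n]$ whose union contains every $(s,s-1)$-stable $k$-set. If $\nu(\ff_c)<q$ for all $c$, then
\[
\nu(\ff_1)+\dots+\nu(\ff_C)\ge n-s(k-1).
\]
\end{theorem}

Section~\ref{sec:walks} introduces the complexes we use, and Section~\ref{sec:connectivity} establishes their key topological property. Theorem~\ref{thm:cover} is proved in Section~\ref{sec:cover}, and the results on chromatic numbers are deduced in Section~\ref{sec:chromatic}. Section~\ref{sec:remarks} lists the cases of Conjecture~\ref{conj} that we do not decide.

\section{Walk complexes}\label{sec:walks}

Fix $s\ge2$. We consider $s$ players standing in a line. An \emph{arrangement} is a bijection $\pi:[s]\to[s]$, where $\pi(j)$ is the position of player $j$. Let $S$ be the set of arrangements. For $\pi,\pi'\in S$, we write $\pi\to\pi'$ if
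\[
\pi'(j)\ge\pi(j)-1\qquad\text{for all }j\in[s],
\]
and we call this a \emph{step}. In a step, a player may move forward by any amount, but may move back by at most one position. Note that $\pi\to\pi$ is always a step.

\begin{definition}[Walk complex]
Let $N\ge1$. A closed walk of length $N$ is a sequence $(\pi_t)_{t\in\zz/N}$ of arrangements with $\pi_t\to\pi_{t+1}$ for all $t\in\zz/N$. The walk complex $\kk_N$ is the simplicial complex with vertex set $(\zz/N)\times S$ whose facets are the sets
\[
\{(t,\pi_t):t\in\zz/N\},
\]
where $(\pi_t)$ is a closed walk of length $N$.
\end{definition}

We write $\kk_N$ also for the geometric realization. A permutation $g$ of the players acts by $g\cdot(t,\pi)=(t,\pi\circ g^{-1})$. This preserves steps, so it gives a simplicial action on $\kk_N$.

If $\pi_0,\dots,\pi_{N-1}$ is a closed walk, then $\pi_0,\dots,\pi_{N-1},\pi_0$ is a closed walk of length $N+1$. Hence we have an equivariant simplicial map
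\[
\iota:\kk_N\to\kk_{N+1},\qquad \iota(t,\pi)=(t,\pi)\quad\text{for }t=0,\dots,N-1.
\]

\begin{example}
If $s=2$, any two arrangements form a step. Then $\kk_N$ is the join of $N$ copies of a two-point set. This is the independence complex of a partition matroid, and it is a sphere of dimension $N-1$.
\end{example}

\begin{example}
If $s=3$, then $\kk_2$ is a bipartite graph with six vertices on each side. The vertices $(0,\pi)$ and $(1,\pi')$ are adjacent exactly when $\pi$ and $\pi'$ are equal or differ by an exchange of two neighbors. The graph is connected, but it is not complete bipartite. Therefore it is not the independence complex of a matroid.
\end{example}

\section{Connectivity of walk complexes}\label{sec:connectivity}

We show that $\iota$ is null-homotopic. The plan is to bring the players to their final positions one at a time. A player cannot simply be sent to the front in one part of a closed walk, because the way back takes many steps. Instead we impose a lower bound on the player's position that drops by one at each step. The one additional step available in $\kk_{N+1}$ is used to reset this bound.

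For $h\in[s]$, let
\[
S_h=\{\pi\in S:\pi(j)=j\text{ for all }j>h\}.
\]
Fix $h\ge2$. For $\theta\in\zz$ and $\pi\in S_h$, define $R_\theta\pi\in S_h$ by
\[
(R_\theta\pi)(j)=
\begin{cases}
\max\{\pi(h),\min\{\theta,h\}\}&\text{if }j=h,\\
\pi(j)-1&\text{if }j<h\text{ and }\pi(h)<\pi(j)\le\theta,\\
\pi(j)&\text{otherwise.}
\end{cases}
\]
In words, player $h$ advances to position $\min\{\theta,h\}$ if currently behind it, and the players who are overtaken move back by one. If $\theta\le0$, then $R_\theta\pi=\pi$. If $\theta\ge h$, then $R_\theta\pi=R_h\pi\in S_{h-1}$.

\begin{lemma}\label{lem:raise}
Let $\pi,\pi'\in S_h$ and $\theta,\theta'\in\zz$.
\begin{enumerate}
\item[(a)] If $\pi\to\pi'$, then $R_\theta\pi\to R_{\theta-1}\pi'$.
\item[(b)] If $\theta\le\theta'$, then $R_\theta\pi\to R_{\theta'}\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The players $j>h$ never move, so we only check the players $j\le h$.

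(a) We have $\pi'(h)\ge\pi(h)-1$ and $\min\{\theta-1,h\}\ge\min\{\theta,h\}-1$. This gives the required inequality for player $h$.

Suppose it fails for some $j<h$, so that $(R_{\theta-1}\pi')(j)\le(R_\theta\pi)(j)-2$. We know that
\[
(R_{\theta-1}\pi')(j)\ \ge\ \pi'(j)-1\ \ge\ \pi(j)-2\ \ge\ (R_\theta\pi)(j)-2,
\]
so all three inequalities are equalities. The first equality says that $\pi'(h)<\pi'(j)\le\theta-1$. The second then gives $\pi(j)=\pi'(j)+1\le\theta$. The third says that $R_\theta$ does not move player $j$, and since $\pi(j)\le\theta$ this forces $\pi(h)>\pi(j)$. But then
\[
\pi'(h)\ge\pi(h)-1\ge\pi(j)>\pi'(j),
\]
which contradicts $\pi'(h)<\pi'(j)$.

(b) The position of player $h$ is nondecreasing in $\theta$. For $j<h$ we have $(R_{\theta'}\pi)(j)\ge\pi(j)-1\ge(R_\theta\pi)(j)-1$.
\end{proof}

\begin{theorem}\label{thm:null}
For every $N\ge1$, the map $\iota:\kk_N\to\kk_{N+1}$ is null-homotopic.
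\end{theorem}

\begin{proof}
Let $\kk_N^h$ be the subcomplex generated by the closed walks contained in $S_h$. Then $\kk^s_N=\kk_N$, and $\kk_N^1$ is a single simplex.

Fix $h\ge2$. By Lemma~\ref{lem:raise}(a) with $\theta=h+1$, the operator $R_h$ sends steps to steps. It therefore defines a simplicial map
\[
\rho_h:\kk_N^h\to\kk_N^{h-1},\qquad\rho_h(t,\pi)=(t,R_h\pi).
\]
We claim that the restriction of $\iota$ to $\kk_N^h$ is homotopic to $\iota\circ\rho_h$.

For $a\in\zz$, define a map $f_a$ from the vertices of $\kk_N^h$ to the vertices of $\kk_{N+1}$ by
\[
f_a(t\bmod N,\ \pi)=\bigl(t\bmod(N+1),\ R_{-t}\pi\bigr)\qquad\text{for }a\le t\le a+N-1.
\]
Let $F$ be a facet of $\kk_N^h$. Write its closed walk as an $N$-periodic sequence $(\pi_t)_{t\in\zz}$. Then
\begin{equation}\label{eq:contiguous}
f_a(F)\cup f_{a+1}(F)=\bigl\{\bigl(t\bmod(N+1),\ R_{-t}\pi_t\bigr):a\le t\le a+N\bigr\}.
\end{equation}
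By Lemma~\ref{lem:raise}(a), we have $N$ steps
\[
R_{-a}\pi_a\to R_{-a-1}\pi_{a+1}\to\dots\to R_{-a-N}\pi_{a+N}.
\]
Since $\pi_{a+N}=\pi_a$, Lemma~\ref{lem:raise}(b) gives one more step, $R_{-a-N}\pi_{a+N}\to R_{-a}\pi_a$. These steps form a closed walk of length $N+1$, so the set in \eqref{eq:contiguous} is a facet of $\kk_{N+1}$.

It follows that each $f_a$ is a simplicial map, and that the straight-line homotopy from $f_a$ to $f_{a+1}$ stays in $\kk_{N+1}$. Hence all the maps $f_a$ are homotopic.

For $a=0$, all the operators $R_{-t}$ that appear are the identity, so $f_0$ is the restriction of $\iota$. Now let $a$ be a multiple of $N(N+1)$ with $a+N-1\le-h$. All the operators that appear are equal to $R_h$, and $a+i\equiv i$ both modulo $N$ and modulo $N+1$. Thus $f_a=\iota\circ\rho_h$, which proves the claim.

Applying the claim for $h=s,s-1,\dots,2$, we find that $\iota$ is homotopic to $\iota\circ\rho_2\circ\dots\circ\rho_s$. This map factors through the simplex $\kk_N^1$, so it is null-homotopic.
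\end{proof}

We can now carry out the inductive construction. For a finite group $G$, let $G^{*N}$ be the join of $N$ copies of the discrete space $G$, with the diagonal action. It is $(N-2)$-connected.

\begin{lemma}\label{lem:map}
Let $G$ be a group of permutations of the players. For every $N\ge1$ there is a continuous $G$-equivariant map $\psi_N:G^{*N}\to\kk_N$.
\end{lemma}

\begin{proof}
For $N=1$, choose a vertex $v$ of $\kk_1$ and put $\psi_1(g)=gv$.

Suppose $\psi_N$ has been constructed. The space $G^{*(N+1)}$ is the union of the cones $G^{*N}*\{g\}$ for $g\in G$, and any two of them meet only in their base $G^{*N}$. By Theorem~\ref{thm:null}, the map $\iota\circ\psi_N$ extends to a map $\phi$ on the cone whose apex is the identity of $G$. On the cone with apex $g$, define $\psi_{N+1}(x)=g\,\phi(g^{-1}x)$. These maps agree on the base because $\iota\circ\psi_N$ is equivariant. Together they form an equivariant map.
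\end{proof}

\section{Proof of Theorem \ref{thm:cover}}\label{sec:cover}

We need the following Borsuk--Ulam-type theorem. It is a basic property of Volovikov's index \cite{Vol00}, and for groups of prime order it goes back to Dold \cite{Dol83}. We include the short argument.

\begin{theorem}\label{thm:bu}
Let $G=(\zz/p)^m$ with $p$ prime and $m\ge1$, and let $N\ge0$. Let $X$ and $Y$ be finite $G$-complexes such that $X$ is $(N-1)$-connected and no point of $Y$ is fixed by all of $G$. If there is an equivariant map $X\to Y$, then $\dim Y\ge N$.
\end{theorem}

\begin{proof}
If $N=0$, the claim only says that $Y$ is nonempty. Let $N\ge1$, and assume $\dim Y<N$. We may replace $Y$ by the connected component containing the image of $X$, which is $G$-invariant.

Consider the cohomology spectral sequences of the Borel fibrations of $X$ and $Y$, with coefficients in $\mathbb F_p$. Both have bottom row $H^*(BG)$ on the second page. For $X$, rows $1,\dots,N-1$ vanish, so the bottom row of page $N+1$ is still $H^*(BG)$. By naturality, the same is true for $Y$. For $Y$, all rows from $N$ on vanish, so no later differential reaches the bottom row.

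Therefore $H^*(BG)\to H^*_G(Y)$ is injective. By the localization theorem, a finite $G$-complex with this property has a fixed point \cite[Ch.~III, \S3]{tD87}. This is a contradiction.
\end{proof}

Next we turn points of a walk complex into stable sets. This step plays the role of Gale's lemma in Schrijver's proof. The description by shares of intervals is borrowed from necklace splitting, which Haviv \cite{Hav24} used for Kneser hypergraphs.

Put $N=n-sk\ge0$. Let $x\in\kk_{N+1}$, and choose a closed walk $\pi_0,\dots,\pi_N$ such that
\[
x=\sum_{t=0}^N\lambda_t\,(t,\pi_t),\qquad\lambda_t\ge0,\qquad\sum_{t=0}^N\lambda_t=1.
\]
Cut $[0,n]$ into consecutive closed intervals $J_0,\dots,J_N$ of lengths $n\lambda_0,\dots,n\lambda_N$. For each player $j$, let $y_j(t)=t+\pi_t(j)$ for $0\le t\le N$. The steps $\pi_t\to\pi_{t+1}$ for $t<N$ give
\begin{equation}\label{eq:monotone}
1\le y_j(0)\le y_j(1)\le\dots\le y_j(N)\le N+s,
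\end{equation}
and the closing step $\pi_N\to\pi_0$ gives
\begin{equation}\label{eq:closing}
y_j(N)-y_j(0)\le N+1.
\end{equation}

Define the \emph{share} of player $j$ in the element $e\in[n]$ as
\[
w_{e,j}(x)=\sum_{t\,:\ y_j(t)\equiv e\ (\mathrm{mod}\ s)}\operatorname{length}\bigl(J_t\cap[e-1,e]\bigr).
\]
The terms with $\lambda_t=0$ vanish, so this does not depend on the choice of the closed walk. It is continuous on each facet, and hence on $\kk_{N+1}$. For each $t$, the numbers $y_1(t),\dots,y_s(t)$ represent every residue modulo $s$ exactly once. Therefore
\begin{equation}\label{eq:shares}
w_{e,1}(x)+\dots+w_{e,s}(x)=1.
\end{equation}
We also have $w_{e,g(j)}(gx)=w_{e,j}(x)$ for every permutation $g$ of the players.

\begin{lemma}\label{lem:stable}
For every $x\in\kk_{N+1}$ and every player $j$, there is an $(s,s-1)$-stable $k$-set $A\subseteq[n]$ such that $w_{e,j}(x)=1$ for all $e\in A$.
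\end{lemma}

\begin{proof}
Write $y=y_j$. For $e\in[n]$, let $t^-(e)$ and $t^+(e)$ be the smallest and the largest $t$ for which $J_t\cap[e-1,e]$ has positive length. Note that $t^+(e-1)\le t^-(e)$ for $e\ge2$.

For $i\in[k]$, let $e_i$ be the smallest $e\in[n]$ such that
\begin{equation}\label{eq:least}
s(i-1)+y(t^+(e))\le e.
\end{equation}
It exists because $e=n$ satisfies \eqref{eq:least}, by \eqref{eq:monotone}. If $e_i\ge2$, then $e_i-1$ violates \eqref{eq:least}, so
\[
s(i-1)+y(t^-(e_i))\ \ge\ s(i-1)+y(t^+(e_i-1))\ \ge\ e_i.
\]
If $e_i=1$, the left side is also at least $e_i$, since $y\ge1$. As $y$ is nondecreasing, we conclude that
\begin{equation}\label{eq:fixed}
e_i=s(i-1)+y(t)\qquad\text{whenever }t^-(e_i)\le t\le t^+(e_i).
\end{equation}
In particular $y(t)\equiv e_i\pmod s$ for all these $t$, so $w_{e_i,j}(x)=1$.

The number $e_{i+1}$ also satisfies \eqref{eq:least} for the index $i$, so $e_i\le e_{i+1}$. Thus $t^+(e_i)\le t^+(e_{i+1})$, and \eqref{eq:fixed} gives $e_{i+1}-e_i\ge s$. Finally, by \eqref{eq:monotone}, \eqref{eq:closing}, and \eqref{eq:fixed},
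\[
e_k-e_1\le s(k-1)+y(N)-y(0)\le s(k-1)+N+1=n-(s-1).
\]
Hence $A=\{e_1,\dots,e_k\}$ is $(s,s-1)$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Each player will receive a probability distribution on the colors, recording the families from which that player owns a set. The bounds on $\nu(\ff_c)$ confine these distributions to a complex of small dimension, and Theorem~\ref{thm:bu} bounds that dimension from below.

For $c\in[C]$, $j\in[s]$, and $x\in\kk_{N+1}$, let
\[
v_{c,j}(x)=\sum_{A\in\ff_c}\ \prod_{e\in A}\max\left\{0,\ w_{e,j}(x)-\tfrac12\right\}.
\]
This is positive exactly when the set $B_j=\{e:w_{e,j}(x)>1/2\}$ contains a member of $\ff_c$. By \eqref{eq:shares}, the sets $B_1,\dots,B_s$ are pairwise disjoint. So for each $c$, at most $\nu(\ff_c)$ of the numbers $v_{c,1}(x),\dots,v_{c,s}(x)$ are nonzero. By Lemma~\ref{lem:stable} and the covering hypothesis, $\sum_cv_{c,j}(x)>0$ for every $j$.

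Let $Y$ be the set of matrices $(u_{c,j})\in\rr^{C\times s}$ with nonnegative entries such that every column has sum $1$ and row $c$ has at most $\nu(\ff_c)$ nonzero entries, for each $c$. We obtain a continuous map
\[
\Phi:\kk_{N+1}\to Y,\qquad\Phi(x)_{c,j}=\frac{v_{c,j}(x)}{\sum_{c'}v_{c',j}(x)}.
\]
It is equivariant when permutations of the players act on $Y$ by permuting columns.

The set $Y$ is a union of faces of a product of $s$ simplices. A face whose relative interior consists of matrices with $z$ nonzero entries has dimension $z-s$. Hence
\[
\dim Y\le\nu(\ff_1)+\dots+\nu(\ff_C)-s.
\]

Write $q=p^m$. Let $G=(\zz/p)^m$ act simply transitively on the first $q$ players and trivially on the rest. After a barycentric subdivision, $Y$ is a finite $G$-complex. In a matrix fixed by $G$ the first $q$ columns are equal, so some row has at least $q$ nonzero entries. Since $\nu(\ff_c)<q$ for all $c$, there are no fixed points in $Y$.

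By Lemma~\ref{lem:map}, we have an equivariant map $\Phi\circ\psi_{N+1}:G^{*(N+1)}\to Y$. Its domain is $(N-1)$-connected, so Theorem~\ref{thm:bu} gives $\dim Y\ge N$. Therefore
\[
\nu(\ff_1)+\dots+\nu(\ff_C)\ge N+s=n-s(k-1).\qedhere
\]
\end{proof}

\section{Chromatic numbers of stable Kneser hypergraphs}\label{sec:chromatic}

We first recall the standard upper bound. Let $C$ be the right side of \eqref{eq:formula}, and give a set $A$ the color $\min\{C,\lceil\min A/(r-1)\rceil\}$. The sets of any color $c<C$ all meet a fixed set of $r-1$ elements, so no $r$ of them are pairwise disjoint. If $s\ge r$, the same holds for the color $C$, since $\min A\le n-s(k-1)\le(r-1)C$. If $s<r$, the sets of color $C$ lie among the last $n-(r-1)(C-1)\le rk-1$ elements. In both cases the coloring is proper.

\subsection{Stability at least the uniformity}

\begin{proof}[Proof of Theorem~\ref{thm:large-s}]
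Take a proper coloring of $\KG^r_s(n,k)$ with color classes $\ff_1,\dots,\ff_C$. Then $\nu(\ff_c)\le r-1<q$ for every $c$.

If $n=sk$, the residue classes modulo $s$ are $s$ pairwise disjoint vertices, so $(r-1)C\ge s=n-s(k-1)$.

Suppose $n>sk$. Every $(s,s-1)$-stable subset of $[n-1]$ is an $s$-stable subset of $[n]$. Applying Theorem~\ref{thm:cover} to the members of the $\ff_c$ contained in $[n-1]$, we get $(r-1)C\ge n-1-s(k-1)$.

Finally, the integers $\lceil(M-1)/(r-1)\rceil$ and $\lceil M/(r-1)\rceil$ differ only when $r-1$ divides $M-1$. Taking $M=n-s(k-1)$ gives the last claim.
\end{proof}

\subsection{Composite uniformity}

For integers $r\ge2$ and $0\le\delta<r$, let $P(r,\delta)$ be the following statement.

\begin{quote}
If $k,C\ge1$ and $n\ge r(k-1)+(r-1)C+1$, then every coloring of the $(r,r-\delta)$-stable $k$-subsets of $[n]$ with $C$ colors has $r$ pairwise disjoint sets of the same color.
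\end{quote}

The hypothesis on $n$ implies $n\ge rk$. Schrijver's theorem \cite{Sch78} states that $\chi(\KG^2_2(n,k))=n-2k+2$ for $n\ge2k$, which is $P(2,0)$. Theorem~\ref{thm:cover} with $s=q$ gives $P(q,1)$ for every prime power $q$.

We combine these statements by the product argument of \cite{AFL86,ADL09}, keeping track of the short gap.

\begin{lemma}\label{lem:product}
If $P(a,\delta_1)$ and $P(b,\delta_2)$ hold, then $P(ab,\ \delta_1+a\delta_2)$ holds.
\end{lemma}

\begin{proof}
Let $r=ab$ and $\delta=\delta_1+a\delta_2$, and note that $\delta<r$. Take $n\ge r(k-1)+(r-1)C+1$ and a coloring of the $(r,r-\delta)$-stable $k$-subsets of $[n]$ with $C$ colors. Put
\[
m=b(k-1)+(b-1)C+1\ge2.
\]
Then $n\ge a(m-1)+(a-1)C+1$.

Let $X=\{x_1<\dots<x_m\}$ be an $(a,a-\delta_1)$-stable subset of $[n]$, and let $I$ be a $(b,b-\delta_2)$-stable $k$-subset of $[m]$. For $i<j$ in $I$ we have $x_j-x_i\ge a(j-i)\ge r$, and
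\begin{align*}
n-(x_j-x_i)&=\bigl(n-(x_m-x_1)\bigr)+(x_m-x_j)+(x_i-x_1)\\
&\ge(a-\delta_1)+a\bigl(m-(j-i)-1\bigr)\\
&\ge(a-\delta_1)+a(b-\delta_2-1)=r-\delta.
\end{align*}
So the set $\{x_i:i\in I\}$ is $(r,r-\delta)$-stable and has a color.

By $P(b,\delta_2)$, the set $X$ contains $b$ pairwise disjoint sets of the same color. Assign such a color to $X$. By $P(a,\delta_1)$, there are $a$ pairwise disjoint sets $X$ that were assigned the same color. Together they contain $ab$ pairwise disjoint sets of that color.
\end{proof}

\begin{lemma}\label{lem:delta}
The statement $P(r,\delta(r))$ holds for every $r\ge2$. Moreover, $\delta(r)\le r/3$ and $\delta(r)=O(r/\log r)$.
\end{lemma}

\begin{proof}
Write $r=2^eq_1\cdots q_j$ as in the introduction. If $j=0$, start from $P(2,0)$ and apply Lemma~\ref{lem:product} repeatedly with $b=2$ and $\delta_2=0$.

If $j\ge1$, start from $P(q_1,1)$. Apply Lemma~\ref{lem:product} with $a=q_1\cdots q_i$, $b=q_{i+1}$, and $\delta_2=1$, for $i=1,\dots,j-1$. Each application increases the second parameter by $q_1\cdots q_i$, so it reaches $\delta(r)$. Then apply the lemma $e$ times with $b=2$ and $\delta_2=0$, which does not change the second parameter.

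For the estimates we may assume $j\ge1$. Since all $q_i\ge3$,
\[
\delta(r)\le\frac32\,q_1\cdots q_{j-1}=\frac{3r}{2\cdot2^eq_j}.
\]
If $j=1$, then $\delta(r)=1\le r/3$. If $j\ge2$, then $q_j\ge5$ and again $\delta(r)\le r/3$. Finally, let $Q$ be the largest prime power dividing $r$, so that $Q\le2^eq_j$. The number $r$ divides $\operatorname{lcm}(1,\dots,Q)$, whose logarithm is $O(Q)$ by Chebyshev's estimate. Hence $\log r=O(2^eq_j)$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all-r}]
If $s\le r-\delta(r)$, every $(r,r-\delta(r))$-stable set is $s$-stable. By Lemma~\ref{lem:delta}, a proper coloring of $\KG_s^r(n,k)$ with $C$ colors satisfies $n\le r(k-1)+(r-1)C$. This is the lower bound in Theorem~\ref{thm:all-r}. If $r$ has at most one odd prime divisor, then $\delta(r)\le1$, and Theorem~\ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ziegler}]
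Let $\delta=\delta(r)$ and $N=n-rk$, so that $N\equiv n-k\pmod{r-1}$. Every $(r,r-\delta)$-stable subset of $[n-\delta]$ is an $r$-stable subset of $[n]$. By Lemma~\ref{lem:delta}, a proper coloring of $\KG^r_r(n,k)$ with $C$ colors satisfies $n-\delta\le r(k-1)+(r-1)C$. Therefore
\[
C\ge\left\lceil\frac{N-\delta+r}{r-1}\right\rceil=\left\lfloor\frac{N-\delta}{r-1}\right\rfloor+2.
\]
The right side of \eqref{eq:formula} equals $\lfloor N/(r-1)\rfloor+2$. The two values agree when the remainder of $N$ modulo $r-1$ is at least $\delta$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{The cases we do not decide}

We have not proved Conjecture~\ref{conj} in full. For $s<r$, we miss the values $r-\delta(r)<s<r$ when $r$ has at least two odd prime divisors. The first such pairs are $r=15$ and $s\in\{12,13,14\}$. This loss comes entirely from Lemma~\ref{lem:product}.

For $s\ge r$, we miss the residue classes excluded in Theorems~\ref{thm:large-s} and~\ref{thm:ziegler}, and the pairs $r<s$ with no prime power in $[r,s]$. We make no prediction about these cases. The loss of one unit has a visible source. The $s$ sets leave $N=n-sk$ elements unused, but we need walks with $N+1$ steps to reach dimension $N$. The closing step has no unused element to pay for it, and so it shortens one gap.

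\subsection{Comparison with selection structures}

An admissible selection structure in \cite{Sob26} requires a whole family of complexes to be highly connected, together with a completion axiom. We do not claim that walk complexes satisfy those axioms, and we use none of the theorems of that paper. What we share with it is the strategy of exchanging a matroid for a complex adapted to the problem. Lemma~\ref{lem:map} shows that, for this strategy, a chain of equivariant maps that are each null-homotopic can take the place of connectivity.

\end{document}
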